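\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\UU}{{\mathbb U}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\title{On non-forking formulas and limits of definable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study formulas which do not fork over a model and show that: (i) in an NIP theory they are exactly the formulas implied by a member of a downward directed family of non-empty sets definable over the model; (ii) there is a dp-minimal, even VC-minimal, theory in which, over every model, some such formula in two variables belongs to no type definable over the model. The second result refutes a conjecture of Simon. The first replaces the conjecture and strengthens the definable $(p,q)$-theorem. We also characterize density of definable types by the existence of definable types with prescribed limits, and we extend the theorem of Dolich and Peterzil--Pillay on definably compact sets to all NIP theories.
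\end{abstract}

\maketitle

\section{Introduction}\label{section intro}

Let $M$ be a model of a complete theory $T$. One says that \emph{definable types are dense over $M$} if every formula which does not fork over $M$ belongs to a global $M$-definable type. Simon conjectured that this always holds when $T$ is dp-minimal (\cite[Conjecture 5.2]{Si14}). In this paper we disprove the conjecture (Theorem \ref{thm counter}). The counterexample is the set of finite binary words with the single relation ``$a+b$ is a prefix of $c+d$''. We also prove a substitute, valid in every NIP theory: a formula does not fork over $M$ if and only if it is implied by a member of an $M$-definable downward directed family of non-empty sets (Theorem \ref{thm directed}).

The conjecture had been verified in several cases: by Dolich in the o-minimal setting (\cite{Do}); by Cotter and Starchenko for unpackable VC-minimal theories (\cite{CoSt}); by Simon for formulas in one variable (\cite{Si14}); by Simon and Starchenko for a class of dp-minimal theories which includes those with definable Skolem functions (\cite[Theorem 5]{SS}); and recently by Laskowski for monadically NIP theories (\cite{La}). Our example is VC-minimal and uses two variables, so the hypotheses in the second and third of these results cannot be dropped. In Theorem \ref{thm variables} we show that the first failure can occur in any prescribed number $k\geq 2$ of variables.

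Theorem \ref{thm directed} implies the definable $(p,q)$-theorem, in which the family is only required to be consistent. That statement goes back to a problem of Chernikov and Simon (\cite{ChSi}). It was proved by Boxall and Kestner for distal theories (\cite{BK}) and by Kaplan for NIP theories (\cite{Ka}), using the compressible types of \cite{BKS}; a local version appears in \cite{BKR}. Our proof does not use these results. As far as we know, refinements by definable directed families had been obtained only in particular theories, notably by And\'ujar Guerrero for o-minimal structures (\cite{AG}) and by And\'ujar Guerrero and Johnson for $p$-adically closed fields (\cite{AGJ}).

Section \ref{section top} draws on the treatment of compactness and properness by Edmundo, Mamino and Prelli (\cite[Section 5]{EMP}), which extends remarks of Hrushovski and Loeser (\cite{HL}). There, in an o-minimal structure with definable Skolem functions, both notions are tested by limits of definable types. Moreover, a point in the closure of a set is reached by a definable type which runs through the directed family of its basic neighborhoods. We turn this principle into a test for the conjecture. By Theorem \ref{thm criterion}, an NIP theory has dense definable types \emph{if and only if} closure points can always be reached in this way. The counterexample can be viewed as a space in which a definable type going to infinity would have a limit in the Cantor set, although automorphisms move every possible limit.

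Finally, Theorem \ref{thm directed} has a topological consequence which survives the failure of the conjecture. In any NIP theory, a closed definable subset of a definably compact space has a point in $M$ as soon as it does not fork over $M$ (Theorem \ref{thm compact}). In the o-minimal setting this is due to Dolich (\cite{Do}) and Peterzil and Pillay (\cite{PP}) for closed and bounded sets, and to And\'ujar Guerrero (\cite{AG}) for general definable topologies.

\section{On non-forking formulas}\label{section nonforking}

\subsection{Preliminaries}
Here we fix our notation and collect the known results on forking that we need. For background see \cite{Guide}.

We work in a monster model $\UU\succ M$ and identify a definable set with its set of $\UU$-points. \emph{Definable} means definable over $M$; when other parameters are allowed we write $\UU$-definable. In particular, a definable type is a global type definable over $M$. Imaginary sorts are allowed, except when we count variables. In Sections \ref{section nonforking} and \ref{section top} the theory $T$ is NIP unless otherwise stated.

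\begin{defn}
A \emph{directed family} is a non-empty definable family $\{D_t\}_{t\in I}$ of non-empty sets such that for all $s,t\in I$ there is $u\in I$ with $D_u\subseteq D_s\cap D_t$.
\end{defn}

This condition is first-order, so it can be checked in $M$. Similarly, a definable type which contains $D_t$ for all $t\in I(M)$ contains the whole family.

Let $\cU$ be an ultrafilter on the set of tuples from $M$ of some fixed sort. The formulas over $\UU$ satisfied by $\cU$-almost all tuples form a global type $q_{\cU}$. We say that:
\begin{itemize}
\item $\cU$ \emph{converges to} the restriction $q_{\cU}|M$;
\item $e_1,e_2,\ldots$ is a \emph{$\cU$-sequence over} a small set $A\supseteq M$ if each $e_i$ realizes $q_{\cU}|Ae_{<i}$;
\item $\cU$ is \emph{strict} if $\tp(c/Me)$ does not fork over $M$ whenever $e$ realizes $q_{\cU}|Mc$.
\end{itemize}
A $\cU$-sequence over $A$ is $A$-indiscernible. Its type over $A$ depends only on $\cU$ and on its length, and is finitely satisfiable in $M$.

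The following combines results of Chernikov and Kaplan (\cite[Theorem 1.1 and Section 3]{CK}) with the description of non-forking types in NIP theories; see also \cite[Chapter 5]{Guide}.

\begin{fact}\label{fact ck}
Let $\varphi(x;y)$ be a formula over $M$ and let $d$ be a tuple from $\UU$.
\begin{enumerate}
\item The formula $\varphi(x;d)$ forks over $M$ if and only if it divides over $M$, if and only if it belongs to no global $M$-invariant type.
\item Let $\cU$ be a strict ultrafilter converging to $\tp(d/M)$ and let $d_1,d_2,\ldots$ be a $\cU$-sequence over $M$. If $\{\varphi(x;d_i):i\geq 1\}$ is consistent, then $\varphi(x;d)$ does not fork over $M$.
\end{enumerate}
\end{fact}

The next two lemmas are also known (\cite{CK}). We include their short proofs.

\begin{lem}\label{lem strict}
For every tuple $d$ there is a strict ultrafilter converging to $\tp(d/M)$.
\end{lem}

\begin{proof}
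Consider the sets $\theta(M)$ with $\theta\in\tp(d/M)$, together with the sets $\neg\chi(c;M)$, where $c$ is a tuple from $\UU$ and $\chi(z;y)$ is a formula over $M$ such that $\chi(z;d)$ forks over $M$. Any ultrafilter containing all these sets is as required.

Suppose that they do not have the finite intersection property. A finite disjunction of forking formulas forks, so $\theta(M)\subseteq\chi(c;M)$ for some such $\theta$, $\chi$ and $c$. Then $\{\chi(z;m):m\in\theta(M)\}$ is consistent. Since $M\prec\UU$, so is $\{\chi(z;b):b\in\theta(\UU)\}$. Hence $\chi(z;d)$ does not divide over $M$, contrary to Fact \ref{fact ck}(1).
\end{proof}

By NIP, for each formula $\varphi(x;y)$ over $M$ we can fix $k(\varphi)\geq 1$ such that, for every $a$ and every $M$-indiscernible sequence $(b_i)$, the truth value of $\varphi(a;b_i)$ changes fewer than $2k(\varphi)$ times.

\begin{lem}\label{lem low}
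Let $Z$ be a definable set and let $(b_i)_{i\geq 1}$ be $M$-indiscernible. If some point of $Z$ satisfies $\varphi(x;b_i)$ for $k(\varphi)$ indices $i$, then $\{x\in Z\}\cup\{\varphi(x;b_i):i\geq 1\}$ is consistent.
\end{lem}

\begin{proof}
Extend the sequence to an $M$-indiscernible sequence indexed by $\QQ$. The given point satisfies $\varphi(x;b_i)$ for infinitely many $i\in\QQ$, as otherwise the truth value would change at least $2k(\varphi)$ times. The result follows by indiscernibility.
\end{proof}

\subsection{Directed refinements}
Here we show that every non-forking formula comes from a directed family.

Until Theorem \ref{thm directed} we fix a formula $\varphi(x;d)$ which does not fork over $M$, and we put $r=\tp(d/M)$ and $k=k(\varphi)$. For a tuple $b=(b_1,\ldots,b_l)$ of values of $y$ let
$$F(b)=\{x:\varphi(x;b_1)\wedge\cdots\wedge\varphi(x;b_l)\}.$$
We call $b$ an \emph{$r$-tuple} if every $b_i$ realizes $r$. We also fix a strict ultrafilter $\cV$ converging to $r$ and a $\cV$-sequence $d_1,d_2,\ldots$ over $M$, and we set
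$$\bar d=(d_1,\ldots,d_k),\qquad G=F(\bar d).$$
A definable set is \emph{large} if it meets $G$. The use of a finite part of such a sequence to detect forking follows \cite{Si14} and \cite{SS}.

\begin{lem}\label{lem large}
The set defined by $x=x$ is large. A large set meets $F(b)$ for every $r$-tuple $b$.
\end{lem}

\begin{proof}
An $M$-invariant type containing $\varphi(x;d)$ contains $F(b)$ for every $r$-tuple $b$. By Fact \ref{fact ck}(1) such a type exists, so $G\neq\emptyset$. If $Z$ is large, then $x\in Z\wedge\varphi(x;d)$ does not fork over $M$, by Lemma \ref{lem low} and Fact \ref{fact ck}(2). So the invariant type can be chosen to contain $Z$.
\end{proof}

The next lemma treats one ultrafilter at a time. It uses the familiar device of a maximal alternation (compare the eventual types in \cite[Chapter 2]{Guide}).

\begin{lem}\label{lem alternation}
Let $\cU$ be an ultrafilter converging to the type over $M$ of some $r$-tuple. Then every large set $Z_0$ has a large subset $Z$ such that
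$$Z\cap G\subseteq F(m)\quad\text{for $\cU$-almost all $m$.}$$
\end{lem}

\begin{proof}
Let $A(e_1,\ldots,e_n)$ be the set of points of $Z_0$ which lie in $F(e_i)$ for odd $i$ and outside $F(e_i)$ for even $i$. Call $n\geq 1$ \emph{attainable} if
$$F(b)\cap A(e_1,\ldots,e_n)\neq\emptyset$$
for every $r$-tuple $b$ and every (equivalently, some) $\cU$-sequence $e_1,\ldots,e_n$ over $Mb$. Each $e_i$ is an $r$-tuple, so $1$ is attainable by Lemma \ref{lem large}. By NIP there is a largest attainable $n$.

Let $b$ witness that $n+2$ is not attainable. Any $r$-tuple extending $b$ is also a witness, so we may assume that $b$ contains $\bar d$. Let $e_{-1},e_0,e_1,\ldots,e_n$ be a $\cU$-sequence over $Mb$ and let $c$ be the $r$-tuple $(b,e_{-1})$. Then
\begin{equation}\label{eq alt}
\emptyset\neq F(c)\cap A(e_1,\ldots,e_n)\subseteq F(e_0).
\end{equation}
Indeed, the set is non-empty because $e_1,\ldots,e_n$ is a $\cU$-sequence over $Mc$, and the inclusion restates the choice of $b$.

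The type of $(e_1,\ldots,e_n)$ over $Mce_0$ is finitely satisfiable in $M$. Hence \eqref{eq alt} remains true with $e_1,\ldots,e_n$ replaced by some tuples $m_1,\ldots,m_n$ from $M$. Put $Z=A(m_1,\ldots,m_n)$. This definable subset of $Z_0$ meets $F(c)\subseteq G$, so it is large. Since $e_0$ realizes $q_{\cU}|Mc$, for $\cU$-almost all $m$ the definable set $Z\setminus F(m)$ is disjoint from $F(c)$. By Lemma \ref{lem large} it is then not large, which means that $Z\cap G\subseteq F(m)$.
\end{proof}

Applied to $\cV$, this gives an approximate form of directedness:

\begin{lem}\label{lem approx}
There is a large set $Z_0$ with the following property. For every $n\geq 1$ and every $\eta\in\tp(\bar d/M)$ there is $\theta\in r$ such that, for all $m_1,\ldots,m_n\in\theta(M)$, some $w\in\eta(M)$ satisfies
$$Z_0\cap F(w)\subseteq F(m_1,\ldots,m_n).$$
\end{lem}

\begin{proof}
Let $e$ realize $q_{\cV}|M\bar d$. By Lemma \ref{lem alternation} there is a large $Z_0$ with $Z_0\cap F(\bar d)\subseteq F(e)$. As $\cV$ is strict, $\tp(\bar d/Me)$ extends to a global type $s(w)$ which does not fork over $M$, and so is $M$-invariant. By invariance, $s$ contains the formula ``$Z_0\cap F(w)\subseteq F(e')$'' for every realization $e'$ of $r$. It also contains $\eta$. Therefore $r(y_1)\cup\cdots\cup r(y_n)$ implies
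$$\exists w\,\bigl(\eta(w)\wedge Z_0\cap F(w)\subseteq F(y_1,\ldots,y_n)\bigr).$$
By compactness, so does $\theta(y_1)\wedge\cdots\wedge\theta(y_n)$ for some $\theta\in r$. When the $y_i$ are in $M$, the witness $w$ can be taken in $M$.
\end{proof}

Lemma \ref{lem approx} allows us to gather all the obstructions to directedness in a single ultrafilter, which Lemma \ref{lem alternation} then removes.

\begin{thm}\label{thm directed}
Suppose that $T$ is NIP. Let $\varphi(x;y)$ be a formula over $M$, let $k=k(\varphi)$ and let $d$ be a tuple from $\UU$. The following are equivalent:
\begin{enumerate}
\item $\varphi(x;d)$ does not fork over $M$.
\item There are a definable set $Z$ and a formula $\theta\in\tp(d/M)$ such that the sets
$$\{x\in Z:\varphi(x;b_1)\wedge\cdots\wedge\varphi(x;b_k)\},\qquad b_1,\ldots,b_k\in\theta(\UU),$$
form a directed family.
\item The set defined by $\varphi(x;d)$ contains a member of a directed family.
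\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $Z_0$ be given by Lemma \ref{lem approx}. Call a definable set $Z\subseteq Z_0$ \emph{bad} if for every $\theta\in r$ there is $m\in\theta(M)$ with $Z\cap G\not\subseteq F(m)$. Let $E_Z$ be the set of tuples $w$ from $M$, of the same sort as $\bar d$, such that $Z\cap G\not\subseteq F(w)$.

We claim that the sets $E_Z$, for $Z$ bad, and the sets $\eta(M)$, for $\eta\in\tp(\bar d/M)$, together have the finite intersection property. Let $Z_1,\ldots,Z_n$ be bad and let $\eta$ be given. Take $\theta$ as in Lemma \ref{lem approx}. For each $i$ choose $m_i\in\theta(M)$ and $a_i\in (Z_i\cap G)\setminus F(m_i)$. Then choose $w\in\eta(M)$ with $Z_0\cap F(w)\subseteq F(m_1,\ldots,m_n)$. Since $a_i\in Z_0\setminus F(m_i)$, we have $a_i\notin F(w)$. So $w\in E_{Z_i}$ for every $i$, and the claim is proved.

Let $\cU$ be an ultrafilter containing all these sets. It converges to $\tp(\bar d/M)$, so Lemma \ref{lem alternation} gives a large $Z\subseteq Z_0$ with $E_Z\notin\cU$. Thus $Z$ is not bad, and there is $\theta\in r$ such that
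\begin{equation}\label{eq final}
\emptyset\neq Z\cap F(\bar d)\subseteq F(m)\quad\text{for all }m\in\theta(M).
\end{equation}
Let $w,w'\in\theta(M)^k$. By \eqref{eq final} there is $u\in\theta(\UU)^k$, namely $u=\bar d$, such that $Z\cap F(u)$ is a non-empty subset of $F(w)\cap F(w')$. Hence there is such a $u$ in $M$. So the family in (2) is directed.

Assume (2). Taking $b_1=\cdots=b_k=d$ we get (3).

Assume (3). The members of a directed family have the finite intersection property and are permuted by the automorphisms fixing $M$. Hence none of them divides over $M$, and (1) follows from Fact \ref{fact ck}(1).
\end{proof}

In particular $\{\varphi(x;b):b\in\theta(\UU)\}$ is consistent, which is Kaplan's theorem. The set $Z$ cannot be omitted, as the formula $x\neq d$ in an infinite pure set shows. Nor can NIP be omitted:

\begin{expl}
Let $M$ be a random graph and let $d\notin M$ have no neighbor in $M$. The formula ``$x$ is adjacent to $d$'' does not fork over $M$. The theory does not have the strict order property, so every directed family has a least member. This member is definable and therefore has a point in $M$. Hence (3) fails.
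\end{expl}

\section{Definable compactness and definable types}\label{section top}

\subsection{Definably compact spaces}
Here we apply Theorem \ref{thm directed} to closed sets.

By a \emph{definable topological space} we mean a definable set $X$ with a definable family of subsets which is a basis of a topology. This includes the spaces given by charts in \cite{EMP}. Closures are uniformly definable in definable families. Since curves are not available in our setting, we use the notion of compactness due to Fornasiero and Johnson (see \cite{Jo}).

\begin{defn}
A definable topological space is \emph{definably compact} if every directed family of closed subsets has a common point.
\end{defn}

The set of common points is definable, so such a point can be found in $M$.

\begin{thm}\label{thm compact}
Suppose that $T$ is NIP and let $X$ be a definable topological space. The following are equivalent:
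\begin{enumerate}
\item $X$ is definably compact.
\item Every closed $\UU$-definable subset of $X$ which does not fork over $M$ has a point in $M$.
\item Let $\{C_t\}_{t\in I}$ be a definable family of non-empty closed subsets of $X$, given by a formula $\varphi(x;t)$. Suppose that, for some $n\geq k(\varphi)$, among any $n$ distinct indices there are $k(\varphi)$ whose sets have a common point. Then some finite subset of $X(M)$ meets every $C_t$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $C\subseteq X$ be as in (2). By Theorem \ref{thm directed}, $C$ contains a member $D_c$ of a directed family $\{D_t\}_{t\in I}$. Every $D_t$ meets $D_c\subseteq X$, so the closures of the sets $D_t\cap X$ form a directed family. They have a common point $a\in X(M)$, and $a\in\overline{D_c}\subseteq C$.

Assume (2) and let $t\in I(\UU)$. An $M$-indiscernible sequence starting with $t$ is constant or injective. So, by Lemma \ref{lem low}, $C_t$ does not divide over $M$. By Fact \ref{fact ck}(1) and (2) it meets $X(M)$. As this holds for every $t\in I(\UU)$, finitely many points of $X(M)$ suffice, by saturation.

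Assume (3). Given a directed family of closed sets, some finite set $S$ meets all its members. If each point of $S$ were missed by some member, then a single member would miss all of $S$. So (1) holds.
\end{proof}

\subsection{Limits of definable types}
Here we characterize density of definable types.

As in \cite[Section 5]{EMP}, a point $a\in X$ is a \emph{limit} of a definable type $p$ on $X$ if every basic neighborhood of $a$ belongs to $p$. Condition (3) below is the conclusion of \cite[Fact 5.4]{EMP}, and the passage from (2) to (3) follows the proof given there.

\begin{thm}\label{thm criterion}
Suppose that $T$ is NIP. The following are equivalent:
\begin{enumerate}
\item Definable types are dense over $M$.
\item Every directed family is contained in a definable type.
\item If $C$ is a definable subset of a definable topological space $X$, then every $a\in\overline{C}(M)$ is a limit of a definable type on $C$.
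\item Condition (3) holds for Hausdorff spaces.
\end{enumerate}
Moreover, (1) and (2) are equivalent for each fixed tuple of variables.
\end{thm}

\begin{proof}
Assume (1) and let $\{D_t\}_{t\in I}$ be a directed family. By saturation, some member $D_c$ is contained in $D_t$ for all $t\in I(M)$. By Theorem \ref{thm directed} it does not fork over $M$, so it belongs to a definable type. This type contains the family. Conversely, (2) implies (1) by Theorem \ref{thm directed}. Neither argument changes the variables.

Assume (2). The sets $U\cap C$, for $U$ a basic neighborhood of $a$, form a directed family. A definable type containing it has $a$ as a limit. This gives (3), and hence (4).

Assume (4) and let $\{D_t\}_{t\in I}$ be a directed family of subsets of a definable set $C$. If it has a common point, then it is contained in the type of a point of $M$. Otherwise let $X=C\sqcup\{\infty\}$, with basis the singletons of $C$ and the sets $D_t\cup\{\infty\}$. This space is Hausdorff and $\infty\in\overline{C}$. A definable type on $C$ with limit $\infty$ contains the family.
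\end{proof}

\begin{cor}\label{cor limits}
Suppose that $T$ is NIP and that definable types are dense over $M$. If every definable type on a definable topological space $X$ has a limit in $X(M)$, then $X$ is definably compact.
\end{cor}

\begin{proof}
A directed family of closed sets is contained in a definable type, and a limit of this type lies in all its members.
\end{proof}

\section{Dp-minimal theories without dense definable types}\label{section counter}

\subsection{A structure on binary words}
Here we define the counterexample and show that it is VC-minimal.

Recall that a one-sorted theory is \emph{dp-minimal} if there are no formulas $\varphi(x;y)$ and $\psi(x;z)$, with $x$ a single variable, and no tuples $b_i$, $c_j$ and points $a_{ij}$, for $i,j<\omega$, such that
$$\varphi(a_{ij};b_{i'})\iff i'=i,\qquad \psi(a_{ij};c_{j'})\iff j'=j.$$
Dp-minimal theories are NIP. A theory is \emph{VC-minimal} (\cite{Ad}) if there are formulas in one variable $x$ and parameter variables such that, in every model, any two instances are nested or disjoint, and every subset of the model definable with parameters is a Boolean combination of instances.

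\begin{nrmk}\label{nrmk count}
Suppose that in some model, for all $\varphi$ and $\psi$ as above, any $m$ instances of these formulas cut the universe into $o(m^2)$ pieces. Then the theory is dp-minimal, because finite parts of the forbidden pattern would exist in every model. In particular VC-minimal theories are dp-minimal, as $m$ sets which are pairwise nested or disjoint give at most $m+1$ pieces.
\end{nrmk}

Let $W_n=\FF_2^n$ and $W=\bigsqcup_{n<\omega}W_n$. We regard $a\in W_n$ as a word $a_0\ldots a_{n-1}$ of length $|a|=n$. Words of equal length are added digit by digit.

\begin{defn}
Let $\WW=(W,R)$, where $R(a,b,c,d)$ holds if and only if $|a|=|b|$, $|c|=|d|$ and $a+b$ is a prefix of $c+d$ (possibly equal to it).
\end{defn}

Note that $|a|\leq|b|$ is expressed by $R(a,a,b,b)$. There are two useful kinds of automorphisms:
\begin{itemize}
\item[(A1)] For $g\in W_n$, add $g$ to every word of length $n$ and fix all other words.
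\item[(A2)] For $n\geq 1$, let $\sigma_n$ replace the digit $a_n$ by $a_n+a_0$ in every word of length greater than $n$, and fix all other words.
\end{itemize}
A map of the first kind does not change any sum $a+b$. The map $\sigma_n$ is a linear bijection of each $W_m$ and commutes with taking prefixes. So both preserve $R$.

Consider the sets
$$L(c)=\{x:R(c,c,x,x)\},\qquad B(c,a)=\{x:R(c,c,a,x)\},$$
which we call \emph{basic}. In $\WW$, the set $L(c)$ consists of the words of length at least $|c|$. If $|c|\leq|a|$, then $B(c,a)$ consists of the words of length $|a|$ which share their first $|c|$ digits with $a$; otherwise it is empty. Any two basic sets are nested or disjoint.

To control the definable sets of $\WW$ we use an auxiliary structure $\VV$ with two sorts. The first is the group $V=\FF_2^{\omega}$. The second is the ordered set $\Gamma=\omega\cup\{\infty\}$ with constants $0$ and $\infty$ and with successor and predecessor functions; both functions fix $\infty$ and the predecessor fixes $0$. The sorts are linked by the map $v$ which sends a sequence to the position of its first non-zero digit, with $v(0)=\infty$. A \emph{ball} is a set $\{u:v(u+a)\geq\gamma\}$. The next lemma is a standard quantifier elimination for valued vector spaces.

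\begin{lem}\label{lem qe}
In every model of $\mathrm{Th}(\VV)$, each subset of $V$ definable with parameters is a Boolean combination of balls, and each such subset of $\Gamma$ is a Boolean combination of sets $\{\gamma:\gamma\geq\delta\}$. The number of sets needed is bounded in terms of the defining formula.
\end{lem}

\begin{proof}
In every model $v$ is surjective, and $v(u+w)=\min\{v(u),v(w)\}$ unless $v(u)=v(w)<\infty$, in which case $v(u+w)>v(u)$.

We first prove quantifier elimination. Let $f$ embed a substructure $A$ of a model $N$ in an $|N|^+$-saturated model $N'$. The structure $\Gamma$ alone eliminates quantifiers, so we may extend $f$ and assume that $\Gamma(A)=\Gamma(N)$. Let $u\in V(N)\setminus V(A)$. To extend $f$ to $u$ we need $u'\in V(N')$ with
$$v(u'+f(a))=f(v(u+a))\quad\text{for all }a\in V(A).$$
By saturation it suffices to treat finitely many $a_1,\ldots,a_n$. Number them so that $\gamma=v(u+a_1)$ is maximal. Then $\gamma<\infty$, and $v(a_1+a_i)\neq\gamma$ for all $i$, since otherwise $v(u+a_i)>\gamma$. So $v(u+a_i)=\min\{\gamma,v(a_1+a_i)\}$. Hence $u'=f(a_1)+w$ works for any $w$ with $v(w)=f(\gamma)$.

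The assertion about $\Gamma$ follows. An atomic formula in a variable $u\in V$ is either an equation in $V$, or a condition in $\Gamma$ on at most two values $v(u+a)$ and $v(u+b)$. If $a\neq b$, put $\delta=v(a+b)$. On the ball $v(u+a)>\delta$ we have $v(u+b)=\delta$, and symmetrically. Outside these two balls we have $v(u+a)=v(u+b)$. So on each of the three parts the formula is a condition on a single value, and such a condition defines a Boolean combination of balls. The uniform bound follows by compactness.
\end{proof}

\begin{prop}\label{prop vc}
The theory of $\WW$ is VC-minimal, and hence dp-minimal.
\end{prop}

\begin{proof}
The map sending $(u,n)\in V\times\omega$ to the prefix $u|n$ of length $n$ interprets $\WW$ in $\VV$. Indeed, equality lifts to $n_1=n_2\wedge v(u_1+u_2)\geq n_1$, and $R$ lifts to
$$n_1=n_2\leq n_3=n_4\ \wedge\ v(u_1+u_2+u_3+u_4)\geq n_1.$$

Fix a formula $\varphi(x;y_1,\ldots,y_l)$. Let $c_1,\ldots,c_l\in W$ and let $Y\subseteq W$ be defined by $\varphi(x;c_1,\ldots,c_l)$. By Lemma \ref{lem qe} there is $N$, depending only on $\varphi$, such that:
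\begin{itemize}
\item[(i)] the set $S=\{n:W_n\subseteq Y\}$ is a Boolean combination of at most $N$ final segments of $\omega$;
\item[(ii)] for every $n$, the set $\{u\in V:u|n\in Y\}$ is a Boolean combination of at most $N$ balls.
\end{itemize}
Embed $W_n$ in $V$ by appending zeros. The inverse image of a ball is a set $B(c,a)$, possibly a singleton or empty. So by (ii) each $Y\cap W_n$ is a Boolean combination of at most $N+1$ basic sets, one of them being $W_n$.

If $n$ is not the length of any $c_i$, then the automorphisms (A1) of that length fix the parameters and act transitively on $W_n$. So $W_n$ is contained in $Y$ or disjoint from it. Therefore
$$Y=\bigcup_{n\in S}W_n\ \cup\ \bigcup_{i=1}^{l}\bigl(Y\cap W_{|c_i|}\bigr)$$
is a Boolean combination of at most $N+l(N+1)$ basic sets. As the bound does not depend on the parameters, this is expressed by a first-order sentence and holds in every model.
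\end{proof}

\subsection{A directed family with no definable type}
Here we disprove the conjecture.

Let $P$ be the set of pairs $(x_1,x_2)$ such that $R(a,b,x_1,x_2)$ holds for the two distinct words $a,b$ of length one. In $\WW$ these are the pairs of words of equal length whose sum begins with $1$. Put
$$D_t=\{(x_1,x_2)\in P:|x_1|\geq|t|\}.$$
In every model these sets are non-empty and form a chain, defined without parameters.

\begin{thm}\label{thm counter}
Let $M$ be any model of the VC-minimal theory $\mathrm{Th}(\WW)$. Then no definable type contains the directed family $\{D_t\}$. Consequently, if $d\in\UU$ is longer than every element of $M$, then the formula $(x_1,x_2)\in D_d$ does not fork over $M$ and belongs to no $M$-definable type.
\end{thm}

\begin{proof}
Suppose that a definable type $p(x_1,x_2)$ contains the family. Then the set
$$C=\{(a,b):R(a,b,x_1,x_2)\in p\}$$
is definable. It has the following properties:
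\begin{itemize}
\item[(i)] it contains a pair of distinct words of length one;
\item[(ii)] if $(a,b),(a',b')\in C$, then $R(a,b,a',b')$ or $R(a',b',a,b)$;
\item[(iii)] if $(a,b)\in C$, then there is $(a',b')\in C$ such that $|a'|$ is the successor of $|a|$.
\end{itemize}
Here (i) holds because $P\in p$, and (ii) because two prefixes of a word are comparable. For (iii), note that $p$ contains $|x_1|>|a|$, and that a word properly extending $a+b$ extends one of its two one-digit extensions. The facts about words just used are first-order statements about $R$, so they hold in $\UU$.

Properties (i)--(iii) are first-order conditions on the parameters defining $C$. Since $M\equiv\WW$, some set $C'\subseteq W^2$, definable in $\WW$ with finitely many parameters, has the same properties. The non-empty sums $a+b$ with $(a,b)\in C'$ are then exactly the non-empty prefixes of one sequence $\xi\in\FF_2^{\omega}$, and $\xi_0=1$. (If $M=\WW$ and $C'=C(M)$, then $\xi$ is the limit of $x_1+x_2$ along $p$.)

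Let $n\geq 1$ bound the lengths of the parameters. The automorphism $\sigma_n$ fixes them, so it preserves $C'$. Take $(a,b)\in C'$ with $|a|=n+1$. Then $a+b$ and $\sigma_n(a)+\sigma_n(b)=\sigma_n(a+b)$ are both equal to the prefix of $\xi$ of length $n+1$. But their last digits differ, because $\xi_0=1$. This contradiction proves the first assertion.

By Proposition \ref{prop vc} the theory is NIP, so $D_d$ does not fork over $M$ by Theorem \ref{thm directed}. A definable type containing $D_d$ would contain $D_t$ for all $t\in M$, and hence the whole family.
\end{proof}

The same structure shows that the density hypothesis in Corollary \ref{cor limits} is needed. It also shows that limits of definable types, which detect properness in \cite[Theorem 5.3]{EMP}, need not do so in a dp-minimal theory.

\begin{expl}
Let $M\equiv\WW$ and give $P$ the discrete topology. It is not definably compact, since the sets $D_t$ have no common point.

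However, every definable type $p$ on $P$ is realized in $M$, and so has a limit. To see this, note that a non-empty bounded definable set of lengths has a maximum, because this is true in $\WW$. By Theorem \ref{thm counter} it follows that $p$ contains $|x_1|=|c|$ for some $c\in M$. For $i=1,2$, choose $e,a\in M$ with $|e|$ maximal such that $p$ contains $x_i\in B(e,a)$. If $|e|<|a|$, then $B(e,a)$ is the union of two basic sets $B(e',a')$ with $|e'|>|e|$, contrary to maximality. So $B(e,a)=\{a\}$.

Let $Y=P\sqcup\{\infty\}$ be the Hausdorff space associated with $\{D_t\}$ in the proof of Theorem \ref{thm criterion}. In $\WW$ a closed subset of $Y$ which omits $\infty$ is finite. So every directed family of closed sets has a common point, and by transfer $Y$ is definably compact in every model. The inclusion $P\to Y$ satisfies condition (2) of \cite[Theorem 5.3]{EMP}, but its image is not closed.
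\end{expl}

\subsection{The number of variables}
Here we show that density of definable types in a dp-minimal theory cannot be tested on a bounded number of variables. We use the principle of additive secret sharing: if an element of a finite abelian group is written as a sum of $k$ terms, then fewer than $k$ of the terms carry no information about it.

We need two results on $p$-adic fields. The first is contained in \cite[Theorem 5]{SS}. The second says that the VC density in one variable is $1$ (\cite[Section 7]{ADHMS}).

\begin{fact}\label{fact padic}
\begin{enumerate}
\item Definable types are dense over every model of the theory of the field $\QQ_2$.
\item For every $\epsilon>0$, any $m$ members of a fixed definable family of subsets of $\QQ_2$ cut $\QQ_2$ into $O(m^{1+\epsilon})$ pieces.
\end{enumerate}
\end{fact}

Fix $k\geq 2$. For $n<\omega$ and $1\leq i\leq k$ let $X_{n,i}$ be a copy of $\ZZ/2^n\ZZ$. We call it the \emph{block} of \emph{level} $n$ and \emph{side} $i$, and we let $X$ be the disjoint union of the blocks. Let $\MM_k$ be the one-sorted structure on $\QQ_2\sqcup X$ with relations for:
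\begin{itemize}
\item the field $\QQ_2$ and its operations;
\item each of the $k$ sides, and the condition that the level of $x\in X$ equals the valuation of $u\in\QQ_2$;
\item the action of $\ZZ_2$ on the blocks by translation;
\item the set $R_k$ of tuples $(a_1,\ldots,a_k,b_1,\ldots,b_k)$ such that, for some $n\leq n'$, we have $a_i\in X_{n,i}$ and $b_i\in X_{n',i}$ for all $i$, and $\sum_i a_i\equiv\sum_i b_i \pmod{2^n}$.
\end{itemize}
This structure is interpretable in the field $\QQ_2$, by an interpretation which is the identity on $\QQ_2$. Suppose that $g\in\ZZ_2$ and that the elements $g_{n,i}\in\ZZ_2$ satisfy
\begin{equation}\label{eq gauge}
g_{n,1}+\cdots+g_{n,k}\equiv g\pmod{2^n}\quad\text{for all }n.
\end{equation}
Then fixing $\QQ_2$ and translating each $X_{n,i}$ by $g_{n,i}$ gives an automorphism of $\MM_k$.

\begin{thm}\label{thm variables}
For every $k\geq 2$ the theory of $\MM_k$ is dp-minimal. Over each of its models $M$, every non-forking formula in fewer than $k$ variables belongs to an $M$-definable type, and some non-forking formula in $k$ variables does not.
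\end{thm}

\begin{proof}
We first check dp-minimality. Consider $m$ instances in $\MM_k$ of two fixed formulas in one variable. By Fact \ref{fact padic}(2) they cut $\QQ_2$ into $O(m^{3/2})$ pieces. Let $m_n$ be the number of instances having a parameter in a block of level $n$, so that $\sum_n m_n=O(m)$. By \eqref{eq gauge} with $g=0$, every other instance is constant on each block of level $n$. The blocks are uniformly quotients of $\ZZ_2$, so those with $m_n>0$ are cut into $\sum_n O(m_n^{3/2})=O(m^{3/2})$ pieces in total. On the remaining blocks of a given side, each instance is a condition on the level. Pulling these conditions back to $\QQ_2$ by the valuation, we again get $O(m^{3/2})$ pieces. So Remark \ref{nrmk count} applies. By Theorem \ref{thm criterion} it remains to study directed families.

Consider the tuples $x=(x_1,\ldots,x_k)$ in which $x_i$ has side $i$ and all $x_i$ have the same level. Requiring this level to be at least that of $t\in X$ gives a directed family. Suppose that a definable type $p$ contains it. The definable set $\{a:R_k(a,x)\in p\}$ contains the tuple of level $0$, any two of its members are $R_k$-comparable, and with each member it contains one of the next level. As in Theorem \ref{thm counter}, some set $C'$ with these properties is definable in $\MM_k$. For each $n$ it has members of level $n$, and they all have the same sum modulo $2^n$. Let $n$ bound the levels of the parameters from $X$ which define $C'$. Translating all blocks of side $1$ by $2^n$ is an automorphism which fixes the parameters and changes the sums at level $n+1$. This is a contradiction.

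Now let $K$ denote the field in $\UU$ and $\Gamma$ its value group. By the interpretation above, for every formula with variables in $K$ and arbitrary parameter variables there is a formula of the language of fields whose instances include all instances of the first. This is a first-order statement, so it holds in $M$. Hence a directed family of subsets of $K^a$ can be reindexed so as to be definable in the field $K(M)$, and a type definable in that field is definable in $M$. By Fact \ref{fact padic}(1) and Theorem \ref{thm criterion}, every such family is contained in a definable type.

We show by induction on $b<k$, for all $a$, that every directed family $\{D_t\}$ of subsets of $K^a\times X^b$ is contained in a definable type. The case $b=0$ has just been treated. We use two reductions:
\begin{itemize}
\item[(i)] We may intersect the family with any definable set which meets all its members. In a finite definable partition of the ambient set, some piece has this property.
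\item[(ii)] If the members lie in the image of a definable map, it suffices to treat their inverse images.
\end{itemize}
By (i), the inductive statement covers all directed families in fewer than $k$ variables.

By (i) again, we may assume that the family lies in the set $E$ of points $(u,x_1,\ldots,x_b)$ given by prescribing the side of each $x_i$ and the equalities between their levels. Suppose that two of the $x_i$ lie in the same block. Then one is a translate of the other by an element of $K$, so $E$ is the image of a definable subset of $K^{a+1}\times X^{b-1}$. In this case we conclude by (ii) and induction. So assume that the blocks are distinct.

Let $\lambda:E\to K^a\times\Gamma^b$ replace each $x_i$ by its level. By (ii) and the case $b=0$, the family $\{\lambda(D_t)\}$ is contained in a definable type $p$. Suppose that $p$ says that some level equals an element of $\Gamma(M)$. By (i) we may then assume that the corresponding $x_i$ lies in a fixed block. This block consists of the translates of one of its $M$-points, and we conclude by (ii) and induction as before.

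Suppose finally that $p$ says that no level is in $\Gamma(M)$. Let $Y\subseteq E$ be defined with parameters $c$ from $M$, and let $z\in\lambda(E)$ be a point none of whose levels is the level of a coordinate of $c$. Then $\lambda^{-1}(z)$ is contained in $Y$ or disjoint from it. Indeed, this assertion is first-order for each formula, so it can be checked in $\MM_k$. There, since $b<k$, some side is not used by $x_1,\ldots,x_b$. Arbitrary translations of their $b$ blocks can be compensated on that side, at the same levels, so as to satisfy \eqref{eq gauge} with $g=0$. The resulting automorphisms fix $c$ and act transitively on $\lambda^{-1}(z)$.

It follows that the definable sets $Y\subseteq E$ with $\lambda(Y)\in p$ form a complete type over $M$. It is definable because $p$ is, and it contains every $D_t$ with $t$ in $M$. Its global definable extension contains the family.
\end{proof}

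\end{document}
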